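\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{fullpage}

\def\R{{\mathbb R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Counterexamples to De Giorgi's conjecture for symmetric systems]{Counterexamples to De Giorgi's conjecture for local and fractional symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric systems
$$(-\Delta)^{s_i}u_i=H_i(u_1,\dots,u_m)\ \ \text{in}\ \ \R^n,\qquad 0<s_i\le 1 .$$
Their bounded $H$-monotone solutions are known to be one-dimensional for $n=2$, and for $n=3$ when all $s_i\ge 1/2$. The case $n\ge4$ has been open. We show that one-dimensional symmetry fails for $n,m\ge5$ and every choice of the orders, and for $n,m\ge 4$ when all $s_i<1/2$. In particular, the analogue of De Giorgi's conjecture for gradient systems is false for the Laplacian in dimensions $5\le n\le 8$. The examples are Allen--Cahn equations coupled through a small polynomial potential, which is strictly cooperative in the phase space $(-1,1)^m$. We also obtain stable solutions that are not one-dimensional, in $\R^4$ for all orders and in $\R^3$ for orders below $1/2$.
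\end{abstract}

\maketitle

\noindent
{\it \footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J47, 35R11, 35B08, 35B06, 35B35}\\
{\it \footnotesize Keywords: De Giorgi's conjecture, cooperative gradient systems, fractional Laplacian, monotone solutions, stable solutions}.

\section{Introduction}

This article is about bounded entire solutions $u=(u_i)_{i=1}^m$ of
\begin{equation}\label{main}
(-\Delta)^{s_i}u_i=H_i(u_1,\dots,u_m)\ \ \text{in}\ \ \R^n,\qquad 1\le i\le m,
\end{equation}
where $0<s_i\le1$ and $H:\R^m\to\R^m$ is smooth. The operator $(-\Delta)^s$ has Fourier symbol $|\xi|^{2s}$, so $s=1$ is the local case. For $s<1$,
\begin{equation}
(-\Delta)^sw(x)=C_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{w(x)-w(x')}{|x-x'|^{n+2s}}\,dx' .
\end{equation}
With this normalization, a solution in $\R^n$ remains a solution when variables are added. A function is one-dimensional if it has the form $\psi(e\cdot x)$ for a unit vector $e$.

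\begin{notation}
We write $s_*=\min_i s_i$, $s^*=\max_i s_i$, $f(r)=r-r^3$, $Q=(-1,1)^m$, $\jb{x}=(1+|x|^2)^{1/2}$ and $[\zeta]_s^2=\int|(-\Delta)^{s/2}\zeta|^2$. The space $C_b^k$ consists of the $C^k$ functions whose derivatives of orders $0,\dots,k$ are bounded. Inequalities between vectors are meant componentwise.
\end{notation}

De Giorgi \cite{dg} asked whether bounded solutions of $-\Delta u=f(u)$ with $\partial_nu>0$ are one-dimensional for $n\le8$. This was proved by Ghoussoub and Gui \cite{gg} for $n=2$, by Ambrosio and Cabr\'e \cite{ac} for $n=3$, and by Savin \cite{sav} for $n\le 8$ when $u\to\pm1$ as $x_n\to\pm\infty$. Del Pino, Kowalczyk and Wei \cite{dkw} gave a counterexample for $n\ge9$. In 2026 stable solutions in $\R^3$ were classified in \cite{cfffs,llw}, which settles the case $n=4$, and a proof for all $n\le8$ was announced in \cite{oai}.

For the equation $(-\Delta)^su=f(u)$ with $s<1$, the answer is positive when $n\le3$, see \cite{cso,cs2,sv,cc1,cc2,dfv}. It is also positive when $n=4$ and $s$ is equal to or slightly below $1/2$, see \cite{fise,ccs}. For these orders stable solutions in $\R^3$ are one-dimensional as well, and by \cite{ccs,tsi} the same is true for $s$ close to $0$.

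For systems, monotonicity of the components has to be matched with the signs of the coupling. The following notions come from Fazly and Ghoussoub \cite{fg} and Fazly \cite{f}.

\begin{dfn}
System \eqref{main} is symmetric if $\partial_jH_i=\partial_iH_j$ for all $i,j$. A solution $u$ is $H$-monotone if, at every point of $\R^n$,
\begin{equation}\label{Hmon}
\partial_nu_i\neq0\ \ \text{for all } i\qquad\text{and}\qquad \partial_jH_i(u)\,\partial_nu_i\,\partial_nu_j>0\ \ \text{for all } i\ne j .
\end{equation}
\end{dfn}

Thus a solution with increasing components is $H$-monotone if the system is strictly cooperative on its range, that is, if $\partial_jH_i>0$ there for $i\neq j$. Such a system is also orientable in the terminology of \cite{fg,f}.

\begin{dfn}
A solution $u$ of a symmetric system \eqref{main} is stable if
\begin{equation}\label{stab}
\sum_{i,j=1}^m\int_{\R^n}\partial_jH_i(u)\,\zeta_i\zeta_j\le\sum_{i=1}^m[\zeta_i]_{s_i}^2\qquad\text{for all}\ \ \zeta_1,\dots,\zeta_m\in C_c^\infty(\R^n).
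\end{equation}
\end{dfn}

Fazly and Ghoussoub \cite{fg} proposed the analogue of De Giorgi's conjecture for $H$-monotone solutions of local gradient systems, and proved it for $n\le3$ and a general nonlinearity. See also Ghoussoub and Pass \cite{gp}. Fractional systems were treated by Dipierro and Pinamonti \cite{dp}, Fazly and Sire \cite{fs} and Fazly \cite{f}. According to \cite[Theorem 4.2]{f}, a bounded solution of an orientable symmetric system has one-dimensional components with parallel gradients if $n=2$ and it is stable, or if $n=3$, $s_*\ge1/2$ and it is $H$-monotone. The case $n\ge4$ is posed there as an open problem.

We show that the critical dimension for systems is much lower than for the Allen--Cahn equation. Suppose that
\begin{equation}\label{range}
n\ge5\ \text{ and }\ m\ge5,\qquad\text{or}\qquad n\ge4,\ \ m\ge4\ \text{ and }\ s^*<\tfrac12 .
\end{equation}
Our main result, Theorem \ref{thmmain}, provides a polynomial $G$ with $\partial_{ij}G>0$ in $Q$ for $i\ne j$, and a solution $u:\R^n\to Q$ of
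\begin{equation}\label{AC}
(-\Delta)^{s_i}u_i=u_i-u_i^3+\partial_iG(u)\ \ \text{in}\ \ \R^n,\qquad 1\le i\le m,
\end{equation}
such that
\begin{center}
\emph{$\partial_nu_i>0$ for every $i$, and no component $u_i$ is one-dimensional.}
\end{center}
The gradient of $G$ can be taken as small as we like on $Q$. This answers the question of \cite{f} in the negative in the range \eqref{range}. With $s_1=\dots=s_m=1$, it disproves De Giorgi's conjecture for gradient systems in dimensions $5\le n\le8$. In Theorem \ref{thmstable} we deduce that stable solutions need not be one-dimensional in $\R^4$, or in $\R^3$ when $s^*<1/2$. Counterexamples in dimension five were recently found for an anisotropic scalar equation by Lu, Wang, Wei and Wu \cite{lwww}. System \eqref{AC}, by contrast, is semilinear and invariant under rotations.

The construction has two parts. We first place planar layers $u_1,\dots,u_m$ in $\R^{n-1}$ so that their normals positively span the space. Then no large region has all components close to $+1$. A cooperative coupling that acts only when no component is close to $-1$ is therefore localized in space. The layers can withstand a small localized force if their interfaces are transient, and this is where \eqref{range} enters.

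In the second part we add to the potential a thin ridge, on which solutions are unstable. The position of the ridge is one of the unknowns in a fixed point problem, which makes the slice $\{x_n=0\}$ of the solution lie on the ridge. The solution obtained in this way is stable and nondecreasing in $x_n$. If it did not depend on $x_n$, it would stay on the ridge and be unstable.

Let us state what is not proved. For solutions whose interfaces stay near transversal hyperplanes parallel to the $x_n$-axis, Theorem \ref{thmrigid} shows that the dimensions in \eqref{range} are optimal when the orders are equal. For general solutions we do not decide the case $n=4$ with $s^*\ge1/2$, and we do not treat $n=3$ with $s_*<1/2$ or systems with fewer components. Also, the coefficients $\partial_{ij}G$ are positive on $Q$, as \eqref{Hmon} requires, but they vanish at the pure phases. The same happens for the coupling $2\beta u_1u_2$ of the Schr\"odinger system in \cite{f}. We make no claim about couplings that are bounded away from zero.

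The article is arranged as follows. Section \ref{pre} collects facts about resolvents and layer solutions. In Section \ref{tools} we build the supersolution and a family of coupling potentials. Section \ref{mono} contains the counterexample for $H$-monotone solutions. Section \ref{stable} deals with stable solutions and with lower dimensions.

\section{Standard Estimates for Resolvents and Layers}\label{pre}

For $0<s\le1$ and $M>0$, let $\Gamma=\int_0^\infty e^{-M\tau}p_\tau\,d\tau$, where $p_\tau$ is the heat kernel of $(-\Delta)^s$ in $\R^d$. This is the kernel of $((-\Delta)^s+M)^{-1}$. It is positive and integrable. The bound $p_\tau(x)\le C\tau|x|^{-d-2s}$, see \cite{bg}, gives $\Gamma(x)\le C|x|^{-d-2s}$. For $w\in C_b^2$,
\begin{equation}\label{resolvent}
w=\Gamma*\big((-\Delta)^s+M\big)w=\big((-\Delta)^s+M\big)(\Gamma*w),
\end{equation}
and for bounded $F$,
\begin{equation}\label{modulus}
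|\Gamma*F(x)-\Gamma*F(x')|\le\|F\|_\infty\,\|\Gamma(\cdot+x-x')-\Gamma\|_{L^1}.
\end{equation}
The last factor tends to zero with $|x-x'|$.

\begin{lemma}\label{regu}
Let $\Gamma_i$ be such kernels, of orders $s_i$. If $u$ is bounded and $u_i=\Gamma_i*(F_i(u)+E_i)$ for all $i$, where $F_i\in C^\infty(\R^m)$ and $E_i\in C_b^\infty(\R^d)$, then $u\in C_b^\infty$.
\end{lemma}

\noindent\textbf{Proof:} Away from the origin, $(M+|\xi|^{2s})^{-1}$ is a symbol of order $-2s$. Hence the Littlewood--Paley piece of $\Gamma$ at frequency $2^j\ge1$ has $L^1$ norm at most $C2^{-2sj}$. So convolution with $\Gamma$ gains any number of derivatives less than $2s$ in the scale of H\"older spaces, starting from $L^\infty$. Composition with $F_i$ preserves these spaces, and we iterate. \hfill $\Box$

\medskip

In dimension $d=1$, we split the integral at $|t'|=|t|/2$ and find that
\begin{equation}\label{convdecay}
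\int_\R\Gamma(t-t')\jb{t'}^{-a}dt'\le C\jb{t}^{-a}\qquad\text{for}\ \ 0\le a\le1+2s .
\end{equation}

Let $g=g_s$ be the layer solution, that is,
\begin{equation}
(-\Delta)^sg=f(g)\ \ \text{in}\ \R,\qquad g'>0,\qquad g(0)=0,\qquad g(\pm\infty)=\pm1 .
\end{equation}
For $s=1$ it is $\tanh(t/\sqrt2)$. For $s<1$, Cabr\'e and Sire \cite[Theorems 2.4 and 2.7]{cs2} proved that it exists and that
\begin{equation}\label{CS}
c\jb{t}^{-1-2s}\le g'(t)\le C\jb{t}^{-1-2s}.
\end{equation}

\begin{lemma}\label{layer}
Let $0<s\le1$ and $p\ge3/s$. Then $g\in C_b^\infty(\R)$ and
\begin{equation}\label{layerest}
1-g^2\le C\jb{t}^{-2s},\qquad (1-g^2)^p\le Cg'\jb{t}^{-3},\qquad |g''|\le Cg' .
\end{equation}
In particular, $g'(t)\le Cg'(t')$ whenever $|t-t'|\le1$.
\end{lemma}

\noindent\textbf{Proof:} For $s=1$ this is explicit. Let $s<1$. Smoothness follows from Lemma \ref{regu}, and the first two bounds follow from \eqref{CS}. Differentiating the equation twice gives, with $M=2$,
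$$g''=\Gamma*\big(3(1-g^2)g''-6g\,(g')^2\big).$$
By \eqref{convdecay}, a bound $|g''|\le C\jb{t}^{-a}$ implies the same bound with $\min\{a+2s,1+2s\}$ in place of $a$. Starting from $a=0$, we reach $a=1+2s$ after finitely many steps. Now use \eqref{CS}. \hfill $\Box$

\medskip

We also recall why monotonicity implies stability, compare \cite[Lemma 3.1]{f}.

\begin{lemma}\label{picone}
Let $V_{ij}=V_{ji}$ be bounded functions with $V_{ij}\ge0$ for $i\ne j$. If $0<\phi_i\in C_b^2$ and $(-\Delta)^{s_i}\phi_i\ge\sum_jV_{ij}\phi_j$ for all $i$, then $\sum_{i,j}\int V_{ij}\zeta_i\zeta_j\le\sum_i[\zeta_i]_{s_i}^2$ for all $\zeta_i\in C_c^\infty$.
\end{lemma}

\noindent\textbf{Proof:} Picone's inequality states that $\int\frac{\zeta_i^2}{\phi_i}(-\Delta)^{s_i}\phi_i\le[\zeta_i]^2_{s_i}$. Sum over $i$ and use $\frac{\phi_j}{\phi_i}\zeta_i^2+\frac{\phi_i}{\phi_j}\zeta_j^2\ge2\zeta_i\zeta_j$. \hfill $\Box$

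\section{Supersolutions and Coupling Potentials}\label{tools}

We begin by bending a planar layer into a strict supersolution. The next lemma is the only source of the restriction on the dimension.

\begin{lemma}\label{barrier}
Let $N=4$ and $0<s\le1$, or let $N=3$ and $0<s<1/2$. There are $\gamma,c,\eta_0\in(0,1]$ such that, for $0<\eta\le\eta_0$, the function
$$U(t,y)=g\big(t+\eta\jb{y}^{-\gamma}\big),\qquad (t,y)\in\R\times\R^{N-1},$$
satisfies
\begin{equation}\label{barrierineq}
(-\Delta)^sU-f(U)\ge c\,\eta\,g'(t)\jb{y}^{-3}\ \ \text{in}\ \ \R^N .
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} Set $h(y)=\jb{y}^{-\gamma}$ and $w_\tau(y)=g(\tau+\eta h(y))$. For $s=1$ the left-hand side of \eqref{barrierineq} equals $-\Delta_yw_t(y)$. For $s<1$, fix $(t,y)$. The function $(\tau,y')\mapsto w_\tau(y)$ is a planar solution that agrees with $U$ at $(t,y)$. Subtracting its equation and using polar coordinates around $y$, we get
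\begin{equation}\label{polar}
(-\Delta)^sU(t,y)-f(U(t,y))=C\int_\R\int_0^\infty D_\tau(\rho)J_\tau(\rho)\,d\rho\,d\tau ,
\qquad J_\tau(\rho)=\frac{\rho^{N-2}}{\big((t-\tau)^2+\rho^2\big)^{\frac{N+2s}2}} .
\end{equation}
Here $C>0$, and $D_\tau(\rho)$ is $w_\tau(y)$ minus the mean of $w_\tau$ over the sphere $|y'-y|=\rho$. The integral converges absolutely, because $|D_\tau(\rho)|\le C\min\{1,\rho^2\}$.

\smallskip
\emph{The case $N=4$.} Take $\gamma=1/2$. In $\R^3$ we have $-\Delta h\ge\frac14\jb{y}^{-5/2}$ and $|\nabla h|^2\le\jb{y}^{-3}$. By Lemma \ref{layer}, for small $\eta$ and all $\tau$,
$$-\Delta w_\tau=-\eta\,g'(\tau+\eta h)\Delta h-\eta^2g''(\tau+\eta h)|\nabla h|^2\ge c\,\eta\,g'(\tau)\jb{y}^{-5/2}.$$
This settles the case $s=1$. It also shows that $D_\tau(\rho)\ge0$ for all $\rho$, and that $D_\tau(\rho)\ge c\eta g'(\tau)\jb{y}^{-5/2}$ for $\rho\ge1$. For $s<1$ we keep only the region $|\tau-t|\le1$, $1\le\rho\le2$ in \eqref{polar} and obtain \eqref{barrierineq}.

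\smallskip
\emph{The case $N=3$.} Let $\gamma\le1/2$ and $\eta\le1$. The constants below do not depend on $\gamma$. Put $R=\jb{y}$. If $|y'-y|=\rho\ge4R$, then $\jb{y'}\ge3R$ and $h(y')\le3^{-\gamma}h(y)$. Therefore
\begin{equation}\label{far}
D_\tau(\rho)\ge c\,\gamma\eta\,g'(\tau)R^{-\gamma}\qquad\text{for}\ \ \rho\ge4R .
\end{equation}
For smaller radii, write $w_\tau(y')=F(\log\jb{y'})$, where $F(a)=g(\tau+\eta e^{-\gamma a})$. For $a\ge0$ we have $F'(a)<0$ and $|F''(a)|\le C\gamma^2\eta g'(\tau)e^{-\gamma a}$. With $\ell=\log(\jb{y'}/R)$, Taylor's formula gives
$$w_\tau(y)-w_\tau(y')\ge|F'(\log R)|\,\ell-C\gamma^2\eta\,g'(\tau)R^{-\gamma}\,\ell^2e^{|\ell|/2}.$$
The function $\log\jb{\cdot}$ is subharmonic in $\R^2$, so $\ell$ has nonnegative mean on each circle $|y'-y|=\rho$. If $\rho\le R/2$, then $|\ell|\le2\rho/R$. If $R/2\le\rho\le4R$, then $\frac12|\sin\vartheta|\le e^\ell\le5$, where $\vartheta$ is the angle between $y'-y$ and a line through $0$ and $y$. In that case $\ell^2e^{|\ell|/2}$ has bounded mean. Thus
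\begin{equation}\label{near}
D_\tau(\rho)\ge-C\gamma^2\eta\,g'(\tau)R^{-\gamma}(\rho/R)^2\qquad\text{for}\ \ \rho\le4R .
\end{equation}
Since $\rho^{2+2s}J_\tau(\rho)$ is nondecreasing and $2s<1$,
$$\int_{4R}^\infty J_\tau\,d\rho\ge\frac{4R\,J_\tau(4R)}{1+2s},\qquad \int_0^{4R}\frac{\rho^2}{R^2}J_\tau\,d\rho\le\frac{64R\,J_\tau(4R)}{1-2s}.$$
So we can fix $\gamma>0$, depending only on $s$, such that \eqref{far} and \eqref{near} imply
$$\int_0^\infty D_\tau J_\tau\,d\rho\ge c\,\gamma\eta\,g'(\tau)R^{1-\gamma}J_\tau(4R)\qquad\text{for every}\ \tau .$$
For $|\tau-t|\le1$ we have $J_\tau(4R)\ge cR^{-2-2s}$. As $1+2s+\gamma\le3$, inequality \eqref{barrierineq} follows from \eqref{polar}. \hfill $\Box$

\medskip

For the rest of this section we assume that
\begin{equation}\label{Nrange}
m\ge N+1,\qquad\text{and either}\quad N=4,\quad\text{or}\quad N=3\ \text{ and }\ s^*<\tfrac12 .
\end{equation}
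We fix an integer $p\ge3/s_*$ and write $g_i$ for the layer of order $s_i$. Unless stated otherwise, constants depend only on $N$, $m$, $p$ and the orders. Define unit vectors $\nu_i\in\R^N$ and weights $\lambda_i>0$ by
$$\nu_i=e_i,\ \ \lambda_i=1\quad\text{for}\ i\le N,\qquad \nu_i=-\frac{e_1+\dots+e_N}{\sqrt N},\ \ \lambda_i=\frac{\sqrt N}{m-N}\quad\text{for}\ i>N .$$
Then $\sum_i\lambda_i\nu_i=0$. Hence the numbers $\nu_i\cdot x$ can all be nonnegative only when $x=0$, and by compactness
\begin{equation}\label{span}
\min_i\nu_i\cdot x\le-c|x|\qquad\text{for}\ \ x\in\R^N .
\end{equation}

\begin{notation}
Let $\gamma_i$ be the exponent given by Lemma \ref{barrier} for the order $s_i$. For $x\in\R^N$ and $0<\eta\le1$, set
$$\underline u_i(x)=g_i(\nu_i\cdot x),\qquad \overline u_i(x)=g_i\Big(\nu_i\cdot x+\eta\jb{x-(\nu_i\cdot x)\nu_i}^{-\gamma_i}\Big),\qquad \omega_i(x)=g_i'(\nu_i\cdot x)\jb{x}^{-3},$$
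and let $\mathcal V(x)\subset Q$ be the box $\prod_i\,[\,g_i(\nu_i\cdot x),\,g_i(\nu_i\cdot x+1)\,]$.
\end{notation}

Both $\underline u(x)$ and $\overline u(x)$ belong to $\mathcal V(x)$. By Lemma \ref{barrier}, there are $c_0,\eta_0\in(0,1]$ such that
\begin{equation}\label{super}
(-\Delta)^{s_i}\underline u_i=f(\underline u_i),\qquad(-\Delta)^{s_i}\overline u_i\ge f(\overline u_i)+c_0\eta\,\omega_i\qquad\text{for}\ \ 0<\eta\le\eta_0 .
\end{equation}
The cooperative part of the potential will be a small multiple of the polynomial
\begin{equation}
\Theta(v)=\prod_{i=1}^m\theta(v_i),\qquad\text{where}\quad\theta(r)=\int_{-1}^r(1-\xi^2)^p\,d\xi .
\end{equation}
We also set $\Pi(v)=\prod_i(1-v_i^2)$. The second bound below says that the force exerted by $\Theta$ on the layers decays in every direction.

\begin{lemma}\label{theta}
There are $c_1,\kappa>0$ such that, for all $i\ne j$,
\begin{eqnarray}
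\label{thetalow}&&\partial_i\Theta\ge c_1\Pi^{p+1}\quad\text{and}\quad\partial_{ij}\Theta\ge c_1\Pi^{p+1}\qquad\text{in}\ \ \overline Q,\\
\label{thetaup}&&4\kappa\,\partial_i\Theta(v)\le c_0\,\omega_i(x)\qquad\text{for}\ \ x\in\R^N\ \text{and}\ v\in\mathcal V(x).
\end{eqnarray}
\end{lemma}

\noindent\textbf{Proof:} On $[-1,1]$, both $\theta(r)$ and $\theta'(r)$ are at least $c(1-r^2)^{p+1}$. This gives \eqref{thetalow}. Let $v\in\mathcal V(x)$. By Lemma \ref{layer},
$$\partial_i\Theta(v)\le Cg_i'(\nu_i\cdot x)\jb{\nu_i\cdot x}^{-3}\prod_{j\ne i}\theta(v_j).$$
By \eqref{span}, there is an index $j$ with $\nu_j\cdot x\le-c|x|$. If $j=i$, then $\jb{\nu_i\cdot x}^{-3}\le C\jb{x}^{-3}$. If $j\neq i$, then $\theta(v_j)\le C(1+v_j)^p\le C\jb{x}^{-2s_jp}\le C\jb{x}^{-3}$. In both cases $\partial_i\Theta(v)\le C\omega_i(x)$. \hfill $\Box$

\medskip

To describe the ridge, we use the smooth maps $T:Q\to\R$ and $X:Q\to\R^N$ given by
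\begin{equation}
T(v)=\sum_{i=1}^m\lambda_i\,g_i^{-1}(v_i),\qquad X(v)=\big(g_1^{-1}(v_1),\dots,g_N^{-1}(v_N)\big).
\end{equation}
We have $\partial_iT>0$, $T(\underline u(x))=0$ and $X(\underline u(x))=x$. Moreover,
\begin{equation}\label{TX}
0\le T(v)\le\eta\sum_i\lambda_i\quad\text{and}\quad|X(v)-x|\le2\eta\qquad\text{whenever}\ \ \underline u(x)\le v\le\overline u(x).
\end{equation}
The ridge will be the hypersurface $\{T=\eta\,b\circ X\}$, where $b$ is a function on $\R^N$. All components of its normal are positive. For this reason a large second derivative across it is compatible with cooperativity.

\begin{lemma}\label{family}
For every $\Lambda>0$ there is $\varepsilon>0$ with the following property. Given $A>0$, if $\eta>0$ is small enough, then one can assign to each $b$ with $\|b\|_{C^3(\R^N)}\le A$ a polynomial $G_b$ on $\R^m$ such that
\begin{enumerate}
\item[(i)] $0\le\partial_iG_b\le2\kappa\eta\,\partial_i\Theta$ in $\overline Q$;
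\item[(ii)] $\partial_{ii}G_b\ge-1$ and $\partial_{ij}G_b>0$ in $Q$, for $i\ne j$;
\item[(iii)] $\partial_{11}G_b(v)\ge\Lambda+3$ if $v\in\mathcal V(x)$ for some $|x|\le1$ and $|T(v)-\eta\,b(X(v))|\le\varepsilon\eta$;
\item[(iv)] the degree of $G_b$ is bounded independently of $b$, and its coefficients are continuous with respect to locally uniform convergence of $b$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Fix $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on the compact set $\bigcup_{|x|\le1}\mathcal V(x)$. Choose $c_2>0$ such that $\partial_iT\ge2c_2$ on $\supp\chi$ for all $i$, and put $K=(\Lambda+4)/c_2^2$. Let $\Phi$ be a smooth function on $\R$ such that
$$\Phi(0)=\Phi'(0)=0,\qquad0\le\Phi''\le K,\qquad\Phi''=K\ \text{on}\ [-\varepsilon,\varepsilon],\qquad\Phi''=0\ \text{outside}\ [-2\varepsilon,2\varepsilon].$$
Then $|\Phi'|\le2K\varepsilon$ and $|\Phi(r)|\le2K\varepsilon|r|$. Define
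$$S=T-\eta\,b\circ X,\qquad P_b=\eta^2\chi\,\Phi(S/\eta).$$
If $\eta$ is small in terms of $A$, then on $\supp\chi$ we have $\partial_iS\ge c_2$ and $\|S\|_{C^2}\le\|T\|_{C^2}+1$. Since $\Pi$ is bounded below on $\supp\chi$, differentiation gives, for all $i,j$,
$$|\partial_iP_b|+\big|\partial_{ij}P_b-\chi\,\Phi''(S/\eta)\,\partial_iS\,\partial_jS\big|\le CK\varepsilon\eta\,\Pi^{p+1}\quad\text{in}\ \ \overline Q .$$
The constant $C$ does not depend on $A$, $\varepsilon$ or $\eta$. We fix $\varepsilon$ so that $CK\varepsilon\le\kappa c_1/4$.

Next we replace $P_b$ by a polynomial. For fixed $A$ and $\eta$, the functions $P_b/\Pi^{p+3}$ form a bounded subset of $C^3(\overline Q)$. Their tensor product Bernstein polynomials on $\overline Q$ therefore converge to them in $C^2(\overline Q)$, uniformly in $b$, as the degree tends to infinity. Let $B_b$ be the Bernstein polynomial of a fixed large degree, chosen so that the first and second derivatives of
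$$\Pi^{p+3}B_b-P_b=\Pi^{p+3}\big(B_b-P_b/\Pi^{p+3}\big)$$
are bounded by $\frac14\kappa c_1\eta\,\Pi^{p+1}$. Set
$$G_b=\kappa\eta\,\Theta+\Pi^{p+3}B_b .$$
The coefficients of $B_b$ depend linearly on finitely many values of $P_b$, which proves (iv). For all $i,j$ we have, in $\overline Q$,
\begin{eqnarray*}
|\partial_iG_b-\kappa\eta\,\partial_i\Theta|&\le&\tfrac12\kappa c_1\eta\,\Pi^{p+1},\\
\big|\partial_{ij}G_b-\kappa\eta\,\partial_{ij}\Theta-\chi\,\Phi''(S/\eta)\,\partial_iS\,\partial_jS\big|&\le&\tfrac12\kappa c_1\eta\,\Pi^{p+1}.
\end{eqnarray*}
The term containing $\Phi''$ is nonnegative. So \eqref{thetalow} gives (i), and it gives $\partial_{ij}G_b>0$ in $Q$ for $i\ne j$. For $i=j$ and small $\eta$ we obtain $\partial_{ii}G_b\ge c_2^2\chi\,\Phi''(S/\eta)-1$. This yields the rest of (ii), and also (iii). \hfill $\Box$

\medskip

The function $b$ will be read off from the solution. Let $\varrho_\delta\ge0$ be a standard mollifier supported in $B_\delta\subset\R^N$. For a continuous map $v:\R^N\to Q$ with $\underline u\le v\le\overline u$, define
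\begin{equation}\label{bdef}
b[v]=\varrho_\delta*\frac{T\circ v}{\eta}.
\end{equation}
By \eqref{TX}, $\|b[v]\|_{C^3}\le A_\delta$, where $A_\delta$ is independent of $v$ and $\eta$. The last lemma of this section shows that if $v$ is a solution, then it stays close to the ridge determined by $b[v]$. It is essential that no bound on $D^2G$ is required.

\begin{lemma}\label{onridge}
For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that the following holds for $0<\eta\le\delta/2$. Let $G$ be a polynomial with $0\le\partial_iG\le2\kappa\eta\,\partial_i\Theta$ in $Q$. Let $v\in C_b^2$ solve \eqref{AC} in $\R^N$, with $\underline u\le v\le\overline u$. Then
$$\big|T(v(x))-\eta\,b[v]\big(X(v(x))\big)\big|\le\varepsilon\eta\qquad\text{for}\ \ |x|\le1 .$$
\end{lemma}

\noindent\textbf{Proof:} Put $w=(v-\underline u)/\eta$, so that $|w|\le C$. The equations for $v$ and $\underline u$ show that $|((-\Delta)^{s_i}+1)w_i|\le C$. By \eqref{resolvent} and \eqref{modulus}, $w$ has a nondecreasing modulus of continuity $\mu$ that does not depend on $\delta$, $\eta$, $G$ or $v$.

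Let $a=T(v)/\eta$. For $|x|\le3$ the boxes $\mathcal V(x)$ lie in a fixed compact subset of $Q$. Since $T(\underline u)=0$, Taylor's formula gives $|a-\nabla T(\underline u)\cdot w|\le C\eta$ in $B_3$. Consequently,
$$|a(x)-a(x')|\le C\big(\delta+\mu(2\delta)\big)\qquad\text{for}\ \ |x|\le1,\ \ |x-x'|\le2\delta .$$
By \eqref{TX}, $|X(v(x))-x|\le\delta$. So $b[v](X(v(x)))$ is a weighted average of $a$ over $B_{2\delta}(x)$. It suffices to choose $\delta$ with $C(\delta+\mu(2\delta))\le\varepsilon$. \hfill $\Box$

\section{Failure of Symmetry; $H$-Monotone Solutions}\label{mono}

We can now state and prove the main result.

\begin{thm}\label{thmmain}
Let $s_1,\dots,s_m\in(0,1]$. Assume that either $n\ge5$ and $m\ge5$, or $n\ge4$, $m\ge4$ and $s^*<1/2$. Let $\varepsilon_0>0$ and let $p\ge3/s_*$ be an integer. Then there exist a polynomial $G$ on $\R^m$, unit vectors $\nu_1,\dots,\nu_m$ orthogonal to $e_n$, and a solution $u\in C_b^\infty(\R^n;Q)$ of the symmetric system \eqref{AC} such that, for all $i\ne j$,
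\begin{enumerate}
\item[(i)] $\partial_{ij}G(v)>0$ and $0\le\partial_iG(v)\le\varepsilon_0(1-v_i^2)^p$ for $v\in Q$;
\item[(ii)] $\partial_nu_i>0$ in $\R^n$;
\item[(iii)] $g_i(\nu_i\cdot x)<u_i(x)<g_i(\nu_i\cdot x+\varepsilon_0)$ in $\R^n$;
\item[(iv)] $u_i$ is not one-dimensional.
\end{enumerate}
In particular, $u$ is bounded and $H$-monotone. Moreover, $\nabla u_1$ and $\nabla u_2$ are linearly independent on a nonempty open set.
\end{thm}

\noindent\textbf{Proof:} Since variables can be added, it is enough to take $n=N+1$ with $N$ as in \eqref{Nrange}. We write points of $\R^n$ as $(x,z)\in\R^N\times\R$.

\smallskip
\emph{Step 1. Choice of the constants.} Fix a nonzero $\zeta\in C_c^\infty(\R^n)$ supported in the unit ball, and set $\Lambda=[\zeta]_{s_1}^2/\int\zeta^2$. Lemma \ref{family} gives $\varepsilon$, and Lemma \ref{onridge} then gives $\delta$. Finally, fix $\eta>0$ so small that Lemma \ref{family} applies with $A=A_\delta$ and
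$$\eta\le\min\{\eta_0,\delta/2,\varepsilon_0\},\qquad 2\kappa\eta\,\theta(1)^{m-1}\le\varepsilon_0 .$$
Every polynomial $G_b$ then has property (i) of the theorem.

\smallskip
\emph{Step 2. A fixed point problem.} Let
$$\mathcal C=\big\{u\in C(\R^n;\R^m):\ \underline u(x)\le u(x,z)\le\overline u(x),\ \ u\ \text{is nondecreasing in}\ z\big\},$$
with the topology of locally uniform convergence. This set is nonempty, closed and convex. To $u\in\mathcal C$ we associate the potential and the nonlinearity
$$G^u=G_{b[u(\cdot,0)]},\qquad H_i^u(v)=f(v_i)+\partial_iG^u(v).$$
By \eqref{bdef} and Lemma \ref{family}(iv), their coefficients depend continuously on $u$. Since $f'\ge-2$ on $[-1,1]$, Lemma \ref{family}(ii) shows that
\begin{equation}\label{order}
4\delta_{ij}+\partial_jH_i^u>0\ \ \text{in}\ \ Q,\qquad\text{for all}\ \ i,j .
\end{equation}
Let $\Gamma_i$ be the kernel of $((-\Delta)^{s_i}+4)^{-1}$ in $\R^n$. For $0\le\sigma\le c_0\eta/4$, define
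\begin{equation}\label{map}
(\mathcal T_\sigma u)_i=\Gamma_i*\big(4u_i+H_i^u(u)+\sigma\,\omega_i(x)(1+\tanh z)\big).
\end{equation}
We claim that $\mathcal T_\sigma$ maps $\mathcal C$ into itself. Call $F_i$ the function in parentheses in \eqref{map}. By \eqref{order}, it is nondecreasing in $z$. By \eqref{order}, Lemma \ref{family}(i), \eqref{thetaup} and \eqref{super},
\begin{eqnarray*}
F_i&\le&4\overline u_i+f(\overline u_i)+2\kappa\eta\,\partial_i\Theta(\overline u)+2\sigma\omega_i\ \le\ 4\overline u_i+f(\overline u_i)+c_0\eta\,\omega_i\ \le\ \big((-\Delta)^{s_i}+4\big)\overline u_i,\\
F_i&\ge&4\underline u_i+f(\underline u_i)\ =\ \big((-\Delta)^{s_i}+4\big)\underline u_i .
\end{eqnarray*}
As $\Gamma_i>0$, the claim follows from \eqref{resolvent}.

The functions $F_i$ are uniformly bounded. By dominated convergence, the map $(\sigma,u)\mapsto\mathcal T_\sigma u$ is continuous. By \eqref{modulus} and the Arzel\`a--Ascoli theorem, its range lies in a compact subset of $\mathcal C$. The Schauder--Tychonoff theorem provides $u^\sigma\in\mathcal C$ with $\mathcal T_\sigma u^\sigma=u^\sigma$.

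\smallskip
\emph{Step 3. A stability inequality.} Let $\sigma>0$. By Lemma \ref{regu}, $u^\sigma\in C_b^\infty$. The functions $\phi_i=\partial_zu_i^\sigma\ge0$ satisfy
\begin{equation}\label{lin}
\phi_i=\Gamma_i*\Big(\sum_{j=1}^m\big(4\delta_{ij}+\partial_jH_i^{u^\sigma}(u^\sigma)\big)\phi_j+\frac{\sigma\,\omega_i(x)}{\cosh^2z}\Big).
\end{equation}
Hence $\phi_i>0$ and $(-\Delta)^{s_i}\phi_i\ge\sum_j\partial_jH_i^{u^\sigma}(u^\sigma)\phi_j$. Lemma \ref{picone}, with the test function $(\zeta,0,\dots,0)$, gives $\int\partial_1H_1^{u^\sigma}(u^\sigma)\zeta^2\le\Lambda\int\zeta^2$.

Along a sequence $\sigma\to0$, the maps $u^\sigma$ converge to some $u\in\mathcal C$ with $\mathcal T_0u=u$. Set $G=G^u$. Then $u\in C_b^\infty$ solves \eqref{AC}, and
\begin{equation}\label{keystab}
\int_{\R^n}\big(f'(u_1)+\partial_{11}G(u)\big)\zeta^2\le\Lambda\int_{\R^n}\zeta^2 .
\end{equation}

\smallskip
\emph{Step 4. Strict monotonicity.} Suppose that $u(x,z)=v(x)$ does not depend on $z$. Then $v$ solves \eqref{AC} in $\R^N$ with $G=G_{b[v]}$. By Lemma \ref{onridge} and Lemma \ref{family}(iii),
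$$f'(v_1(x))+\partial_{11}G(v(x))\ge-2+\Lambda+3=\Lambda+1\qquad\text{for}\ \ |x|\le1 .$$
This contradicts \eqref{keystab}. So at least one of the nonnegative functions $\partial_zu_j$ is not identically zero. These functions satisfy \eqref{lin} with $\sigma=0$ and with $u$ in place of $u^\sigma$. By \eqref{order} and the positivity of $\Gamma_i$, we conclude that $\partial_zu_i>0$ everywhere, for every $i$. This proves (ii). It also shows that $\underline u<u<\overline u$, which gives (iii).

\smallskip
\emph{Step 5. Lack of symmetry.} Suppose that $u_i=\psi(e\cdot(x,z))$ for a unit vector $e$. By (ii), the last coordinate of $e$ is nonzero. So $u_i$ takes all of its values on the line $\{x=0\}$, where $u_i<g_i(\varepsilon_0)<1$. But $\sup u_i=1$ by (iii). This contradiction proves (iv).

Finally, by \eqref{TX}, the smooth map $x\mapsto X(u(x,0))$ is a bounded perturbation of the identity of $\R^N$. It is onto by Brouwer's theorem. By Sard's theorem its Jacobian is nonzero at some point. Near that point $\nabla u_1,\dots,\nabla u_N$ are linearly independent. \hfill $\Box$

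\medskip

Several ideas in this proof have precedents. Smale \cite{smale} observed that a monotone system of ordinary differential equations can be prescribed freely on a hypersurface whose normal has positive components. Lemma \ref{family} exploits the same freedom for potentials. Jerison and Monneau \cite{jm} proposed building monotone solutions in $\R^{N+1}$ out of solutions in $\R^N$. Treating part of the equation as an unknown, fixed by a normalization on a cross-section, is familiar from the construction of travelling fronts by Berestycki and Nirenberg \cite{bn}. Transience is also the mechanism behind the counterexamples to the linear Liouville property in \cite{gg,barlow}.

\begin{rem}
\normalfont By Theorem \ref{thmmain}(i), the polynomial $\partial_iG$ is divisible by $(1-v_i^2)^p$. So the vertices of $Q$ remain nondegenerate wells, at which $DH=-2\,\mathrm{Id}$. Also, if $\pi$ is the nearest point projection onto $\overline Q$, then $G\circ\pi$ belongs to $C^p(\R^m)$ and $\partial_{ij}(G\circ\pi)\ge0$ for $i\ne j$. Thus $u$ also solves a symmetric system that is cooperative on the whole of $\R^m$, with as many derivatives as we wish.
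\end{rem}

\section{Stable Solutions; Lower Dimensions}\label{stable}

We pass from monotone to stable solutions by the usual limiting procedure.

\begin{lemma}\label{limit}
Let $G$ be a polynomial with $\partial_{ij}G\ge0$ in $Q$ for $i\neq j$. Let $u\in C_b^\infty(\R^{N+1};Q)$ solve \eqref{AC}, with $\partial_zu_i>0$ for all $i$. Then $U(x)=\lim_{z\to\infty}u(x,z)$ is a stable solution of class $C_b^\infty$ in $\R^N$.
\end{lemma}

\noindent\textbf{Proof:} By Lemma \ref{picone} with $\phi=\partial_zu$, all translates of $u$ are stable. They converge to $U$ locally uniformly with all derivatives. So $U$ is a stable solution in $\R^{N+1}$. Test \eqref{stab} with $\zeta_i(x)\psi_R(z)$, where $\psi_R(z)=R^{-1/2}\psi(z/R)$, $\psi\in C_c^\infty(\R)$ and $\|\psi\|_{L^2}=1$. Since $(a+b)^s\le a^s+b^s$, Plancherel's theorem gives $[\zeta_i\psi_R]_{s_i}^2\le[\zeta_i]^2_{s_i}+CR^{-2s_i}$. Let $R\to\infty$. \hfill $\Box$

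\begin{thm}\label{thmstable}
Let $s_1,\dots,s_m\in(0,1]$. Assume that either $n\ge4$ and $m\ge5$, or $n\ge3$, $m\ge4$ and $s^*<1/2$. Then there is a polynomial $G$, as in Theorem \ref{thmmain}(i), for which \eqref{AC} has a stable solution $U\in C_b^\infty(\R^n;Q)$ with no one-dimensional component.
\end{thm}

\noindent\textbf{Proof:} Adding variables increases the symbol $|\xi|^{2s}$, so it preserves stability. We may therefore take $n=N$ as in \eqref{Nrange}. Let $U$ be the limit as $z\to\infty$ of the solution constructed in Section \ref{mono}. It is stable by Lemma \ref{limit}, and $\underline u<U\le\overline u$.

Suppose that $U_i=\psi(e\cdot x)$. If $e\ne\pm\nu_i$, then $U_i$ takes all of its values on $\{\nu_i\cdot x=0\}$. This is impossible, since $U_i\le g_i(\eta)<1$ there and $\sup U_i=1$. If $e=\pm\nu_i$, let $x\to\infty$ with $\nu_i\cdot x$ fixed. Then $\overline u_i-\underline u_i\to0$, so $U_i=\underline u_i$. This is again a contradiction. \hfill $\Box$

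\medskip

We close by showing that examples of this kind do not exist in lower dimensions. Recall that in our construction $\nu_1$ and $\nu_2$ are orthogonal.

\begin{thm}\label{thmrigid}
Let $N=2$, or let $N=3$ and $s_*\ge1/2$. Let $G$ be a polynomial satisfying Theorem \ref{thmmain}(i) for some $\varepsilon_0>0$ and $p\ge 3/s_*$. Let $\nu_1,\dots,\nu_m\in\R^N$ be unit vectors with $\nu_1\ne\pm\nu_2$, and let $A>0$. Then \eqref{AC} has no stable solution $U(x)$ in $\R^N$, and no $H$-monotone solution $U(x,z)$ in $\R^{N+1}$, of class $C_b^\infty$ and such that
\begin{equation}\label{trap}
g_i(\nu_i\cdot x-A)\le U_i\le g_i(\nu_i\cdot x+A)\qquad\text{for all}\ \ i .
\end{equation}
\end{thm}

\noindent\textbf{Proof:} For an $H$-monotone solution all the $\partial_zU_i$ have the same sign, which we may take to be positive. By Lemma \ref{limit}, it suffices to exclude a stable solution $U$ in $\R^N$.

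Let $t=\nu_i\cdot x$, and let $\Gamma_i$ be the kernel of $((-\Delta)^{s_i}+2)^{-1}$ in $\R^N$. Then
$$\nabla U_i=\Gamma_i*\Big(3(1-U_i^2)\nabla U_i+\sum_j\partial_{ij}G(U)\nabla U_j\Big).$$
Here $1-U_i^2\le C\jb{t}^{-2s_i}$ by \eqref{trap}. Since $\partial_iG$ is divisible by $(1-v_i^2)^p$, we also have $|\partial_{ij}G(U)|\le C(1-U_i^2)^{p-1}\le C\jb{t}^{-4}$. On functions of $t$, the kernel $\Gamma_i$ acts as its one-dimensional counterpart. Iterating \eqref{convdecay} as in Lemma \ref{layer}, we get $|\nabla U_i|\le C\jb{t}^{-1-2s_i}$. Hence the measure $d\mu_i=|\nabla U_i|\,dx$ satisfies
\begin{equation}\label{growth}
\mu_i(B_r(x))\le C\min\{r^N,r^{N-1}\}\qquad\text{for all}\ x\ \text{and}\ r .
\end{equation}
Define
$$\mathcal E_i(\varphi,\psi)=\iint\frac{(\varphi(x)-\varphi(x'))(\psi(x)-\psi(x'))}{|x-x'|^{N+2s_i}}\,d\mu_i(x)\,d\mu_i(x')$$
if $s_i<1$, and $\mathcal E_i(\varphi,\psi)=\int\nabla\varphi\cdot\nabla\psi\,d\mu_i$ if $s_i=1$. For $0\le\varphi\in C_c^\infty(\R^N)$, we have
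$$\big[\,|\nabla U_i|\varphi\,\big]_{s_i}^2\le\sum_{k=1}^N[\varphi\,\partial_kU_i]_{s_i}^2\le\int\varphi^2\,\nabla U_i\cdot(-\Delta)^{s_i}\nabla U_i+C\,\mathcal E_i(\varphi,\varphi).$$
By density we may take $\zeta_i=|\nabla U_i|\varphi$ in \eqref{stab}. Together with the differentiated equation, this yields
\begin{equation}\label{poincare}
\sum_{i\ne j}\int\partial_{ij}G(U)\big(|\nabla U_i||\nabla U_j|-\nabla U_i\cdot\nabla U_j\big)\varphi^2\le C\sum_i\mathcal E_i(\varphi,\varphi).
\end{equation}

Let $\varphi_k(x)=\varphi_0(4^{-k}x)$ for $k\ge1$, where $0\le\varphi_0\in C_c^\infty(B_2)$ and $\varphi_0=1$ in $B_1$. We claim that
$$\mathcal E_i(\varphi_k,\varphi_k)\le Ck,\qquad|\mathcal E_i(\varphi_k,\varphi_l)|\le C4^{k-l}\quad\text{for}\ \ k<l .$$
For $s_i=1$ this is immediate from \eqref{growth}. Let $s_i<1$ and $R=4^k$. Our hypothesis gives $N\le2+2s_i$, so $r^{-N-2s_i}\mu_i(B_r(x))\le Cr^{1-N}$ for $r\ge1$. Splitting according to the dyadic size $r$ of $|x-x'|$, we get
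$$\mathcal E_i(\varphi_k,\varphi_k)\le CR^{N-1}\Big(R^{-2}+\sum_{r=1,2,4,\dots}\min\Big\{\frac{r^2}{R^2},1\Big\}\,r^{1-N}\Big)\le Ck .$$
For $k<l$, the integrand vanishes unless one point lies in $B_{2R}$ and the other lies outside $B_{4^l}$. This gives the bound $C(R/4^l)^{N-1}$, and the claim is proved.

For an integer $L\ge2$, take $\varphi=Z^{-1}\sum_{k=L}^{L^2}\varphi_k/k$, where $Z=\sum_{k=L}^{L^2}1/k\ge\log L$. Then $\varphi=1$ in $B_{4^L}$, and the claim gives $\mathcal E_i(\varphi,\varphi)\le C/Z$. Let $L\to\infty$ in \eqref{poincare}. Since $U$ takes values in $Q$, we have $\partial_{12}G(U)>0$, and so $\nabla U_1$ and $\nabla U_2$ are parallel everywhere.

On the other hand, by \eqref{trap}, the restriction of $(g_1^{-1}(U_1),g_2^{-1}(U_2))$ to the plane spanned by $\nu_1$ and $\nu_2$ is a bounded perturbation of a linear isomorphism. As in Step 5 above, it has rank two at some point. This is a contradiction. \hfill $\Box$

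\medskip

Inequality \eqref{poincare} is the coupling part of the geometric Poincar\'e inequality for systems in \cite{fg,dp,f}, which goes back to Sternberg and Zumbrun \cite{sz}. Suppose now that all orders equal $s$, that $m\ge5$ and that $n\ge3$. Theorems \ref{thmmain} and \ref{thmrigid} show that $H$-monotone solutions with transversal interfaces of the type \eqref{trap} exist, for some coupling $G$ as above, if and only if $n\ge5$, or $n=4$ and $s<1/2$.

\end{document}
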